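\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}

\DeclareMathOperator{\Tr}{Tr}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Var}{\mathbf{Var}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A Short Derivation of the Limiting Law for the Entries\\
of Regular Functions of the Wigner Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lytova and Pastur \cite{LP11} found the limiting law, in general
non-Gaussian, of the diagonal entries of smooth functions of real symmetric
Wigner matrices. We give a short proof of their theorem for their whole class
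of test functions, assuming only four moments of the entries. It rests on an
exact convolution identity relating a diagonal entry of $e^{itM}$ to the same
entry for an independent copy of $M$. This identity yields the variance
bound, the leading term of the fluctuations and the form of the limiting law.
No cumulant expansions, resolvent estimates or approximation of the test
function are needed.
\end{abstract}

\section{Introduction}

This paper concerns the fluctuations, as $n\to\infty$, of a diagonal entry
$\varphi_{jj}(M)$ of a function of the $n\times n$ Wigner matrix
\begin{equation}\label{MW}
M=M_n=n^{-1/2}W,\qquad W_{jk}=W_{kj}=(1+\delta_{jk})^{1/2}V_{jk},\quad
1\le j\le k\le n.
\end{equation}
Here $\{V_{jk}\}_{1\le j\le k<\infty}$ are i.i.d.\ real random variables with
\begin{equation}\label{mom}
\E\{V_{11}\}=0,\qquad \E\{V_{11}^2\}=w^2>0,\qquad
\mu_4:=\E\{V_{11}^4\}<\infty,
\end{equation}
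and the test function $\varphi:\mathbb R\to\mathbb R$ is such that
\begin{equation}\label{F3}
\varphi(\lambda)=\int e^{it\lambda}\widehat\varphi(t)\,dt,\qquad
\int(1+|t|)^3|\widehat\varphi(t)|\,dt<\infty.
\end{equation}
We write $\zeta^\circ=\zeta-\E\{\zeta\}$, $f(x)=\E\{e^{ixV_{11}}\}$,
$\kappa_4=\mu_4-3w^4$ and
$\rho_{sc}(\lambda)=(2\pi w^2)^{-1}(4w^2-\lambda^2)_+^{1/2}$.

Having treated Gaussian entries in \cite{LP09}, Lytova and Pastur obtained
the following result, the main theorem of \cite{LP11}.

\begin{theorem}[\cite{LP11}]\label{t:LP}
Assume \eqref{MW}--\eqref{F3}, and let $\ln f$ be entire. Then for any
sequence $j=j_n\in[1,n]$ the distribution of $\sqrt n\,\varphi^\circ_{jj}(M)$
tends to that of a random variable $\xi$ with
\begin{equation}\label{law}
\E\{e^{ix\xi}\}=\exp\big\{(-x^2V_d^W[\varphi]+w^2x^{*2})/2\big\}f(x^*),\qquad
x^*=\frac{\sqrt2\,x}{w^2}\int\varphi(\lambda)\lambda\rho_{sc}(\lambda)d\lambda,
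\end{equation}
where
\begin{equation}\label{VW}
V_d^W[\varphi]=\iint(\varphi(\lambda)-\varphi(\mu))^2
\rho_{sc}(\lambda)\rho_{sc}(\mu)d\lambda d\mu
+\frac{\kappa_4}{w^8}\Big(\int\varphi(\lambda)(w^2-\lambda^2)
\rho_{sc}(\lambda)d\lambda\Big)^2.
\end{equation}
\end{theorem}

The proof in \cite{LP11} uses an infinite cumulant expansion and an
interpolation to the Gaussian ensemble. Pizzo, Renfrew and Soshnikov
\cite{PRS} found another proof, which needs four moments and locally $C^4$
test functions. O'Rourke, Renfrew and Soshnikov \cite{ORS} extended it to
non-identically distributed entries and to the Sobolev classes $H^s$, $s>3$.
These two papers are the closest to ours. They treat resolvents first, by the
Schur complement formula and a Central Limit Theorem (CLT) for quadratic
forms. To reach a general $\varphi$, they derive estimates on the mean and
variance of resolvent entries with explicit dependence on the spectral
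parameter, transfer them to $\varphi(M)$ by a functional calculus, use the
Bai--Yin theorem on $\|M\|$, and approximate $\varphi$. Erd\H os and
Schr\"oder \cite{ES} start from the local semicircle law and, assuming all
moments, obtain much more than we do: test functions of bounded variation and
rates of convergence. Duy \cite{Duy} treats polynomials by the moment method.

In Theorem \ref{t:clt} below we prove Theorem \ref{t:LP} without the
condition on $\ln f$. As in \cite{LP11}, we work with $e^{itM}$. As in
\cite{PRS}, we separate the first row of $M$ and finish with a quadratic
form. The new step is to apply the exact identity \eqref{key} to $M$ and an
independent copy of $M$. Its nonlinear factors are entries of unitary
matrices and so are bounded by $1$. Hence all errors are automatically
$O((1+|t|)^3)$, which is just what \eqref{F3} allows, and dominated
convergence handles every $\varphi$ at once. This replaces the resolvent
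estimates, the functional calculus, the bound on $\|M\|$ and the
approximation. We quote only three textbook results, stated in Proposition
\ref{p:cl}. Everything else, including the CLT for quadratic forms, is proved
here.

\textit{Convention}: $C$ denotes various constants that depend only on the
law of $V_{11}$, $\|\zeta\|_p=(\E\{|\zeta|^p\})^{1/p}$, and $\|A\|$ is the
operator norm. From now on $w=1$ and $j=1$. This is no restriction: the
substitution $V_{jk}\to V_{jk}/w$, $\varphi\to\varphi(w\,\cdot)$ changes
neither $\varphi(M)$ nor the r.h.s.\ of \eqref{law}, and the law of $M$ is
invariant under permutations of the indices.

\section{Technical Means}

For continuous functions on $\mathbb R$ we put
$(g_1*g_2)(t)=\int_0^tg_1(t-s)g_2(s)ds$, the integral being oriented if
$t<0$. This product is commutative and associative. The first proposition is
deterministic. It comes from the classical equation with memory for one
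component of a unitary evolution (see e.g.\ \cite{Zw}), whose Laplace
transform is the Schur complement formula.

\begin{proposition}\label{p:key}
Consider a bounded self-adjoint operator on $\mathbb C\oplus\mathcal H$,
where $\mathcal H$ is a Hilbert space, and define $u$, $y$, $K$ by
\begin{equation}\label{block}
H=\begin{pmatrix}a&h^*\\ h&B\end{pmatrix},\qquad
e^{itH}\begin{pmatrix}1\\0\end{pmatrix}=\begin{pmatrix}u(t)\\y(t)\end{pmatrix},
\qquad K(t)=h^*e^{itB}h.
\end{equation}
Then $|u|\le1$ and
\begin{equation}\label{y}
y(t)=i\int_0^tu(s)\,e^{i(t-s)B}h\,ds.
\end{equation}
If $\widetilde a,\widetilde u,\widetilde K$ correspond to a second such
operator, then
\begin{equation}\label{key}
u-\widetilde u=i(a-\widetilde a)\,u*\widetilde u-(K-\widetilde K)*u*\widetilde u.
\end{equation}
\end{proposition}

\begin{proof}
Unitarity gives $|u|\le1$. We have $u'=iau+ih^*y$ and $y'=iuh+iBy$, with
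$u(0)=1$ and $y(0)=0$. The second equation gives \eqref{y}, and then the first
becomes $u'=iau-K*u$. Integrating $\frac{d}{ds}[u(s)\widetilde u(t-s)]$ from
$0$ to $t$, we find $u-\widetilde u=u'*\widetilde u-u*\widetilde u'$.
Substituting the expressions for $u'$ and $\widetilde u'$ gives \eqref{key}.
\end{proof}

The Chebyshev polynomials of the second kind, $P_0=1$, $P_1=\lambda$,
$P_{l+1}=\lambda P_l-P_{l-1}$, form an orthonormal basis of $L^2(\rho_{sc})$.
Their role in describing the limit is known, see e.g.\ \cite{So}. We set
\begin{equation}\label{vl}
v_l(t)=\int e^{it\lambda}P_l(\lambda)\rho_{sc}(\lambda)d\lambda,\qquad
c_l=\int\varphi(\lambda)P_l(\lambda)\rho_{sc}(\lambda)d\lambda
=\int\widehat\varphi(t)v_l(t)dt.
\end{equation}
The function $v:=v_0$ is real and even, and $|v|\le1$.

\begin{proposition}\label{p:Ch}
$v_{l+1}=i\,v*v_l$ for all $l\ge0$.
\end{proposition}

\begin{proof}
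In the basis $\{P_l\}$, multiplication by $\lambda$ is the matrix $J$ with
ones on the two diagonals adjacent to the main one and zeros elsewhere. Thus
$v_l(t)=(e^{itJ})_{l0}$. Now $J$ has the form \eqref{block} with $a=0$,
$h=(1,0,0,\dots)^T$ and $B=J$. Hence $u=v$, $y=(v_1,v_2,\dots)^T$ and
$e^{itB}h=(v_0(t),v_1(t),\dots)^T$, and the assertion is \eqref{y}.
\end{proof}

We also need three classical results.

\begin{proposition}\label{p:cl}
\begin{enumerate}
\item[(i)] (Semicircle law, \cite[Theorem 2.5]{BS}.) The expected normalized
eigenvalue counting measure of $M_n$ converges weakly to
$\rho_{sc}(\lambda)d\lambda$. Equivalently,
$n^{-1}\E\{\Tr e^{itM_n}\}\to v(t)$ uniformly on compact sets.

\item[(ii)] (Efron--Stein inequality, \cite[Theorem 3.1]{BLM}.) Let $F$ and
$F_1,\dots,F_N$ be square integrable complex functions of $N$ independent
random variables, where $F_\alpha$ does not depend on the $\alpha$th
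variable. Then $\|F^\circ\|_2^2\le\sum_\alpha\|F-F_\alpha\|_2^2$.

\item[(iii)] (Martingale CLT, \cite[Theorem 35.12]{Bi}.) For each $m$ let
$d_1,\dots,d_m$ be real square integrable martingale differences with respect
to $\mathcal F_0\subset\dots\subset\mathcal F_m$. Suppose that
$m^{-1}\sum_k\E\{d_k^2|\mathcal F_{k-1}\}$ tends in probability to a constant
$\sigma^2>0$, and that
$m^{-1}\sum_k\E\{d_k^2\mathbf 1_{|d_k|\ge\epsilon\sqrt m}\}\to0$ for every
$\epsilon>0$. Then $m^{-1/2}\sum_kd_k\to\mathcal N(0,\sigma^2)$ in
distribution.
\end{enumerate}
\end{proposition}

\section{Fluctuations of Matrix Elements}

Put $m=n-1$ and write $M$ in the form \eqref{block}. Then $a=n^{-1/2}W_{11}$,
$h=n^{-1/2}X$ with $X=(V_{12},\dots,V_{1n})^T$, and
$B=\{M_{j+1,k+1}\}_{j,k=1}^m$. The variables $W_{11}$, $X$, $B$ are
independent, and
\[
u(t)=(e^{itM})_{11},\qquad K(t)=n^{-1}X^Te^{itB}X.
\]
For a real or complex symmetric $m\times m$ matrix $A$ independent of $X$, set
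\[
Q(A)=X^TAX-\Tr A=\sum_kA_{kk}(X_k^2-1)+2\sum_{l<k}A_{kl}X_kX_l.
\]
Given $A$, the terms on the right are centered and uncorrelated, so
\begin{equation}\label{Q2}
\E\{|Q(A)|^2\,|\,A\}=2\sum_{k,l}|A_{kl}|^2+\kappa_4\sum_k|A_{kk}|^2\le Cm\|A\|^2.
\end{equation}
We have
\begin{equation}\label{qr}
\sqrt n\,K^\circ=q+r,\qquad q(t)=n^{-1/2}Q(e^{itB}),\qquad
r(t)=n^{-1/2}(\Tr e^{itB})^\circ.
\end{equation}
By \eqref{Q2} and Lemma \ref{l:tr} below, for every $t$,
\begin{equation}\label{qrb}
\|q(t)\|_2\le C,\qquad\|r(t)\|_2\le C|t|,\qquad\lim_{n\to\infty}\|r(t)\|_2=0.
\end{equation}

Let $\widetilde M$ be an independent copy of $M$, and let $\widetilde\E$
denote the expectation over $\widetilde M$ alone. Put
$\omega=W_{11}-\widetilde W_{11}$ and $\Delta=\sqrt n(K-\widetilde K)$, so that
\begin{equation}\label{od}
\widetilde\E\{\omega\}=W_{11},\qquad\widetilde\E\{\Delta\}=q+r,\qquad
\|\omega\|_2\le C,\qquad\|\Delta(t)\|_2\le C(1+|t|).
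\end{equation}
Applying $\widetilde\E$ to \eqref{key}, we obtain the basic formula
\begin{equation}\label{basic}
\sqrt n\,u^\circ=\widetilde\E\{i\omega\,u*\widetilde u-\Delta*u*\widetilde u\}.
\end{equation}
We use it twice: first to bound the fluctuations, then to find their leading
term.

\begin{lemma}\label{l:var}
We have $\|\sqrt n\,u^\circ(t)\|_2\le C(1+|t|)^3$. Moreover,
$\|u(t)-v(t)\|_2\to0$ uniformly on compact sets.
\end{lemma}

\begin{proof}
The bound follows from \eqref{basic}, \eqref{od} and
$|(u*\widetilde u)(t)|\le|t|$. By permutation invariance
$\E\{u(t)\}=n^{-1}\E\{\Tr e^{itM}\}$, so Proposition \ref{p:cl}\,(i) gives the
second assertion.
\end{proof}

\begin{theorem}\label{t:lin}
Assume \eqref{MW}--\eqref{F3} and define
\begin{equation}\label{psi}
\psi(\lambda)=-\int\widehat\varphi(t)\,dt\int_0^t(v*v)(t-s)e^{is\lambda}ds.
\end{equation}
Then $\psi$ is real and is the Fourier transform of an integrable function,
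\begin{equation}\label{shift}
\int\psi(\lambda)P_l(\lambda)\rho_{sc}(\lambda)d\lambda=c_{l+2},\qquad l\ge0,
\end{equation}
and
\begin{equation}\label{lin}
\lim_{n\to\infty}\big\|\sqrt n\,\varphi^\circ_{11}(M)-c_1W_{11}
-n^{-1/2}Q(\psi(B))\big\|_1=0.
\end{equation}
\end{theorem}

\begin{proof}
Since $|(v*v)(t)|\le|t|$, the double integral \eqref{psi} converges
absolutely. Integrating in $t$ first shows that $\psi$ is the Fourier
transform of an integrable function. As $v*v$ is real and odd and
$\widehat\varphi(-t)=\overline{\widehat\varphi(t)}$, the substitution
$(t,s)\to(-t,-s)$ gives $\psi=\overline\psi$. By Proposition \ref{p:Ch} we
have $-v*v*v_l=v_{l+2}$, and \eqref{shift} follows from \eqref{vl}.

Let $\varepsilon=u*\widetilde u-v*v=(u-v)*\widetilde u+v*(\widetilde u-v)$.
Then $|\varepsilon(t)|\le2|t|$, and $\|\varepsilon(t)\|_2\to0$ by Lemma
\ref{l:var}. Inserting $u*\widetilde u=v*v+\varepsilon$ in \eqref{basic} and
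using \eqref{od} and $iv*v=v_1$, we get
\begin{equation}\label{R}
\sqrt n\,u^\circ=W_{11}v_1-v*v*q+R,\qquad
R=\widetilde\E\{i\omega\varepsilon-\Delta*\varepsilon\}-v*v*r.
\end{equation}
By the Schwarz inequality,
\[
\|R(t)\|_1\le\|\omega\|_2\|\varepsilon(t)\|_2+\Big|\int_0^t
\big(\|\Delta(s)\|_2\|\varepsilon(t-s)\|_2+|t-s|\,\|r(s)\|_2\big)ds\Big|.
\]
In view of \eqref{qrb} and \eqref{od}, the r.h.s.\ is at most $C(1+|t|)^3$,
and it tends to zero for every $t$ by dominated convergence. Hence
\eqref{F3} and dominated convergence give
$\int|\widehat\varphi(t)|\,\|R(t)\|_1dt\to0$.

Now multiply \eqref{R} by $\widehat\varphi(t)$ and integrate in $t$. The
l.h.s.\ becomes $\sqrt n\,\varphi_{11}^\circ(M)$. The first term on the right
becomes $c_1W_{11}$ by \eqref{vl}. The second becomes $n^{-1/2}Q(\psi(B))$ by
\eqref{qr}, \eqref{psi} and the linearity of $Q$. This proves \eqref{lin}.
\end{proof}

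\subsection{The Limiting Law}

\begin{theorem}\label{t:clt}
Assume only \eqref{MW}--\eqref{F3}. Then for any sequence $j=j_n\in[1,n]$ the
distribution of $\sqrt n\,\varphi^\circ_{jj}(M)$ tends to the law given by
\eqref{law}--\eqref{VW}.
\end{theorem}

\begin{proof}
Recall that we may take $w=1$ and $j=1$. The matrix $B$ is distributed as
$(m/n)^{1/2}M_m$. By Lemma \ref{l:var}, therefore,
$\|(e^{isB})_{kk}-v(s)\|_2\to0$ for every $s$, and this norm does not depend
on $k$. Both $g=\psi$ and $g=\psi^2$ are Fourier transforms of integrable
functions, so dominated convergence gives
\[
\max_k\Big\|g(B)_{kk}-\int g(\lambda)\rho_{sc}(\lambda)d\lambda\Big\|_2\to0.
\]
Let $A=\psi(B)$. Then $\|A\|\le\sup|\psi|<\infty$, and in probability
\begin{equation}\label{sigma}
\frac1m\Big(2\Tr A^2+\kappa_4\sum_kA_{kk}^2\Big)\to
2\int\psi^2\rho_{sc}\,d\lambda+\kappa_4\Big(\int\psi\rho_{sc}\,d\lambda\Big)^2
=2\sum_{l\ge2}c_l^2+\kappa_4c_2^2=:\sigma^2,
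\end{equation}
where we used \eqref{shift} and the Parseval identity. By Lemma \ref{l:qf}
below, $n^{-1/2}Q(A)\to\mathcal N(0,\sigma^2)$ in distribution. Since $Q(A)$
is independent of $W_{11}=\sqrt2\,V_{11}$, it follows from \eqref{lin} that
\[
\lim_{n\to\infty}\E\{e^{ix\sqrt n\varphi_{11}^\circ(M)}\}
=e^{-\sigma^2x^2/2}f(\sqrt2\,c_1x).
\]
Finally, the double integral in \eqref{VW} equals $2\sum_{l\ge1}c_l^2$, and
$P_2=\lambda^2-1$. Hence $V_d^W[\varphi]=\sigma^2+2c_1^2$ and
$x^*=\sqrt2\,c_1x$, and the last limit is \eqref{law}.
\end{proof}

\begin{corollary}
If $\int\varphi(\lambda)\lambda\rho_{sc}(\lambda)d\lambda=0$, in particular if
$\varphi$ is even, the limiting law is $\mathcal N(0,V_d^W[\varphi])$.
\end{corollary}

\begin{remark}
\textit{(i)} We used only that the diagonal entries are i.i.d., centered,
square integrable and independent of the other entries. For any such diagonal
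the same proof shows that the limit is the sum of $c_1W_{11}$ and an
independent $\mathcal N(0,\sigma^2)$ variable.

\textit{(ii)} The variances converge as well, which is how $V_d^W[\varphi]$
arises in \cite{LP11}. Indeed, the argument giving \eqref{sigma} also applies
to $A=\cos sB$ and $A=\sin sB$. By Lemma \ref{l:qf}, the real and imaginary
parts of $q(s)$ converge in distribution together with their second moments.
Thus $|q(s)|^2$, and hence $|\Delta(s)|^2$, is uniformly integrable in $n$.
Since $|\varepsilon(t)|\le2|t|$ and $\varepsilon(t)\to0$ in probability, we
get $\|\omega\varepsilon(t)\|_2\to0$ and
$\|\Delta(s)\varepsilon(t-s)\|_2\to0$, with the same majorants as before. So
\eqref{lin} holds in $L^2$, and
$n\Var\{\varphi_{11}(M)\}\to2c_1^2+\sigma^2=V_d^W[\varphi]$.
\end{remark}

\subsection{Auxiliary results}

The two remaining lemmas use only \eqref{Q2} and Proposition \ref{p:cl}. The
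first is a crude form of the familiar bounds on the variance of linear
eigenvalue statistics (cf.\ \cite{Sh}).

\begin{lemma}\label{l:tr}
For $r(t)=n^{-1/2}(\Tr e^{itB})^\circ$ we have $\|r(t)\|_2\le C|t|$, and
$\|r(t)\|_2\to0$ for every $t$.
\end{lemma}

\begin{proof}
Fix $j\le k$. For $\theta\in[0,1]$ let $B^\theta$ be $B$ with the value
$B_{jk}=B_{kj}$ replaced by $\theta B_{jk}$. Then
\[
\frac{d}{d\theta}\Tr e^{itB^\theta}=it(2-\delta_{jk})B_{jk}(e^{itB^\theta})_{jk},
\qquad\|e^{itB^\theta}-e^{itB}\|\le|t|\,\|B^\theta-B\|\le|tB_{jk}|.
\]
Consequently
\[
|\Tr e^{itB}-\Tr e^{itB^0}|\le(2-\delta_{jk})|tB_{jk}|\,\eta_{jk},\qquad
\eta_{jk}:=\min\{1,\,|(e^{itB})_{jk}|+|tB_{jk}|\}.
\]
Since $B^0$ does not depend on $B_{jk}$, and $B_{12}=n^{-1/2}V_{23}$,
Proposition \ref{p:cl}\,(ii) and permutation invariance give
\[
\|r(t)\|_2^2\le Ct^2\big(n^{-1}+\E\{V_{23}^2\eta_{12}^2\}\big).
\]
As $\eta_{12}\le1$, this proves the bound. The rows of $e^{itB}$ are unit
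vectors, so $\E\{|(e^{itB})_{12}|^2\}\le(m-1)^{-1}$ by permutation invariance.
Hence $\eta_{12}\to0$ in probability, and $\E\{V_{23}^2\eta_{12}^2\}\to0$ by
dominated convergence.
\end{proof}

The second lemma is known. Our proof follows the martingale argument of Baik
and Silverstein in the appendix to \cite{CDF}, and the logarithmic bound for
triangular truncation used in it is classical.

\begin{lemma}\label{l:qf}
Let $A=A_m$ be real symmetric $m\times m$ random matrices, independent of
$X$, with $\|A\|\le b$ for a constant $b$. Suppose that
$S_m:=m^{-1}(2\Tr A^2+\kappa_4\sum_kA_{kk}^2)$ tends in probability to a
constant $\sigma^2$. Then $m^{-1}\E\{Q(A)^2\}\to\sigma^2$, and
$m^{-1/2}Q(A)\to\mathcal N(0,\sigma^2)$ in distribution.
\end{lemma}

\begin{proof}
The first assertion follows from \eqref{Q2} and bounded convergence. It
implies the second if $\sigma=0$, so let $\sigma>0$.

Let $L$ be the strictly lower triangular part of $A$. If we split the indices
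into two consecutive halves, $L$ is the sum of an off-diagonal block of $A$,
of norm at most $b$, and the direct sum of the strictly lower triangular
parts of the two diagonal blocks. By induction,
$\|L\|\le b\lceil\log_2m\rceil$.

Put $Y=LX$ and $D=(A_{11},\dots,A_{mm})^T$. Then $Q(A)=\sum_kd_k$, where
\[
d_k=A_{kk}(X_k^2-1)+2X_kY_k
\]
are martingale differences with respect to the $\sigma$-algebras
$\mathcal F_k$ generated by $A,X_1,\dots,X_k$. With $\mu_3=\E\{V_{11}^3\}$, and
using $4\Tr L^TL=2\Tr A^2-2|D|^2$, we have
\begin{align*}
\sum_k\E\{d_k^2|\mathcal F_{k-1}\}&=(\mu_4-1)|D|^2+4\mu_3D^TLX+4|LX|^2\\
&=mS_m+4\mu_3D^TLX+4Q(L^TL).
\end{align*}
The last two terms have second moments $O(m\log^4m)$, by
$\E\{(D^TLX)^2\}=\E\{|L^TD|^2\}$ and by \eqref{Q2} respectively. So the sum
divided by $m$ tends to $\sigma^2$ in probability.

Next, $\sum_lL_{kl}^2\le b^2$ gives $\E\{(X_kY_k)^4\}\le\mu_4(\mu_4+3)b^4$.
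Hence the variables
\[
d_k^2\le2b^2(X_k^2-1)^2+8(X_kY_k)^2
\]
are uniformly integrable in $k$ and $m$. This implies the last condition of
Proposition \ref{p:cl}\,(iii), and the lemma follows.
\end{proof}

\end{document}
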